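\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\co}{\mathsf{set}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FFF}{\mathbb{F}}
\newcommand{\LLL}{\mathbb{L}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A rigid space whose square is a group]{A rigid space whose square is a countable dense homogeneous group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct in $\ZFC$ a rigid subspace of $2^\omega$ whose square is countable dense homogeneous and homeomorphic to a topological group. This answers a question of Medini and strengthens a theorem of Lawrence. More generally, given $n\geq 1$, every zero-dimensional space embeds as a closed set in a subspace $X$ of $2^\omega$ such that the homeomorphisms of $X,\ldots,X^n$ merely permute the coordinates of each point, while all higher finite powers of $X$ are countable dense homogeneous groups.
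\end{abstract}

\maketitle

Throughout, a space is a separable metrizable topological space, and no axioms beyond $\ZFC$ are used. We regard $2^\omega$ as a compact group under coordinatewise addition. A space is \emph{rigid} if it has no homeomorphism other than the identity. It is \emph{homogeneous} if its homeomorphisms act transitively on its points, and \emph{countable dense homogeneous} if they act transitively on its countable dense subsets.

How much of the symmetry of a square must already be present in its factor? In positive dimension, none at all. Van Mill \cite{vanmillr} found a rigid space whose square is the Hilbert cube, and rigid compacta whose squares are manifolds were given in \cite{ancelsingh} and \cite{ancelduvallsingh}. These examples rely on the geometry of manifolds, and much less is known in dimension zero. Answering questions of Arhangel'ski\u{\i} and Zhou, van Engelen \cite{vanengelen} constructed a zero-dimensional Borel space that is not homogeneous but whose square is homeomorphic to a topological group. An example of this kind cannot be rigid, since by \cite{vanengelenmillersteel} a rigid zero-dimensional Borel space has at most one point. Lawrence \cite{lawrence} then obtained a rigid zero-dimensional space with a homogeneous square. Medini \cite[Question 1.11]{medini} asked whether the square can be countable dense homogeneous, and this problem is recalled by Medini, van Mill and Zdomskyy in \cite{mvmz}. We know of no earlier non-trivial rigid zero-dimensional space, even under additional axioms, whose square is countable dense homogeneous or whose square is a group. Indeed, the first $\ZFC$ example of any non-Polish countable dense homogeneous group is recent (see \cite{amz}).

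In this article we obtain both properties at once, and we show that the passage from one extreme to the other can occur at any exponent. Given $n\geq 1$, we construct a subspace $X$ and a subgroup $G$ of $2^\omega$ with the following features. If $k\leq n$, then every homeomorphism of $X^k$ sends each point to a rearrangement of its coordinates. If $k>n$, then $X^k$ is countable dense homogeneous and homeomorphic to $G^k$. The space $X$ can be made to contain any given zero-dimensional space as a closed subspace (Theorem \ref{main}). Alternatively, it can be made so rigid that even its Borel automorphisms move only countably many points (Theorem \ref{bernstein}). We also obtain a group with continuum many rigid square roots (Corollary \ref{roots}).

Both theorems follow from the method of Theorem \ref{general}. Its outline is that of the recursions in \cite{baldwinbeaudoin} and \cite{mvmz}: wanted homeomorphisms are added one at a time, while unwanted ones are killed by Sierpi\'nski's technique (see \cite{vanmills}). In those papers, Martin's Axiom supplies a new homeomorphism that respects all earlier decisions. Here we use homeomorphisms that act on each digit by a generic matrix, and we show that each earlier constraint rules out only countably many members of a Cantor set of candidates. The dimension count behind rigidity is in the spirit of Hrushovski's constructions \cite{hrushovski}, although nothing from that theory is needed.

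\section{Preliminaries}

We call a set \emph{small} if it has size less than $\cccc$, and we write $\approx$ for ``is homeomorphic to''. Given a $k$-tuple $p$, let $\co(p)$ be the set of its coordinates. A \emph{rearrangement} of $p$ is a tuple obtained by permuting these coordinates. We will use the following classical theorem (see \cite[Theorem 3.9]{kechris}).

\begin{lemma}[Lavrentiev]\label{lav}
Every homeomorphism between two subspaces of a Polish space extends to a homeomorphism between two $\Gd$ subspaces.
\end{lemma}

In place of $2^\omega$ we will work with $K=\prod_{m\in\omega}F_m$, where the $F_m$ are finite fields of characteristic $2$, to be chosen in a moment. As a topological group, $K$ is isomorphic to $2^\omega$. In particular, it is a vector space over $\FFF_2$. For distinct $x,y\in K$, let $\Delta(x,y)$ be the least $m$ such that $x(m)\neq y(m)$. We identify $K^k$ with $\prod_{m\in\omega}F_m^k$. A \emph{node} of $K^k$ of length $m$ is an element $\nu$ of $\prod_{j<m}F_j^k$, and $[\nu]=\{p\in K^k:p\re m=\nu\}$ is a \emph{cone} of length $m$.

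Suppose that $F_j$ has been chosen for $j<m$. There are finitely many triples $(k,\sigma,\nu)$ such that $1\leq k\leq m$, $\sigma\in 2^m$, and $\nu$ is a node of $K^k$ of length $m$. Choose $F_m$ and, for each such triple, a $k\times k$ matrix $M(\sigma,\nu)$ over $F_m$ and, if $m$ is even, a vector $c(\sigma,\nu)\in F_m^k$, so that the following condition holds.
\begin{enumerate}
\item[(G)] The entries of all these matrices and vectors, listed as a single tuple, do not form a zero of any non-zero polynomial over $\FFF_2$ of degree at most $m$.
\end{enumerate}
This is possible because the product of the finitely many polynomials in question is non-zero at some tuple from the algebraic closure of $\FFF_2$. Notice that each $M(\sigma,\nu)$ is invertible, and that the listed entries are pairwise distinct. Let $M(\sigma,\nu)$ be the identity matrix if $k>m$, and let $c(\sigma,\nu)=0$ if $k>m$ or $m$ is odd.

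A \emph{gate} of \emph{arity} $k$ with \emph{tag} $r\in 2^\omega$ is a function $h:K^k\longrightarrow K^k$ of the form
$$
h(p)(m)=M(r\re m,p\re m)\,p(m)+u(p\re m),
$$
where $u$, the \emph{shift} of $h$, assigns a vector in $F_m^k$ to each node of length $m$. A gate is a bijection that maps every cone onto a cone of the same length. Hence it is a homeomorphism.

The next lemma is a back-and-forth argument, carried out for a Cantor set of parameters at once.

\begin{lemma}\label{matching}
Let $A$ and $B$ be countable dense subsets of $K^k$, and let $r\in 2^\omega$. Then there exist gates $h_t$ with tag $r$ and shift $u_t$, for $t\in 2^\omega$, such that the following conditions hold.
\begin{enumerate}
\item $h_t[A]=B$.
\item Both $h_t(p)$ and $h_t^{-1}(p)$ depend continuously on $(t,p)$.
\item If $s\neq t$ and $p\notin A$, then $h_s(p)\neq h_t(p)$.
\item If $h_s(p)\re m=h_t(p)\re m$, then $u_t(p\re m)-u_s(p\re m)$ is equal to $0$ or to $c(t\re m,p\re m)-c(s\re m,p\re m)$.
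\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate $A$ and $B$ in type $\omega$, and fix $t$. We define $u_t(\nu)$ by recursion on the length $m$ of $\nu$. The node $\hat\nu$ such that $h_t$ maps $[\nu]$ onto $[\hat\nu]$ depends only on the values of $u_t$ at shorter nodes. Each node $\nu$ will also receive a \emph{status}: it will be either \emph{free}, or \emph{aimed} at a pair $(a,b)$ with $a\in A\cap[\nu]$ and $b\in B\cap[\hat\nu]$. The empty node is free.
\begin{itemize}
\item Suppose that $\nu$ is free. Set $u_t(\nu)=c(t\re m,\nu)$. If $m$ is odd, all immediate successors of $\nu$ are free. If $m$ is even, each immediate successor $\mu$ is aimed at $(a,b)$, where $a$ is the first element of $A\cap[\mu]$ and $b$ is the first element of $B\cap[\hat\mu]$.
\item Suppose that $\nu$ is aimed at $(a,b)$. Set $u_t(\nu)=b(m)-M(r\re m,\nu)a(m)$. The node $a\re(m+1)$ is aimed at $(a,b)$, and the other immediate successors of $\nu$ are free.
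\end{itemize}
If a node is aimed at $(a,b)$, then so are all longer initial segments of $a$, and therefore $h_t(a)=b$. Condition (2) holds because $u_t(\nu)$ depends only on $t\re m$ and $\nu$.

Fix $p\in K^k$. If only finitely many initial segments of $p$ are free, then almost all of them are aimed at the same pair, so $p\in A$ and $h_t(p)\in B$. Otherwise, $p\re m$ is free for infinitely many even $m$. For these $m$, let $(a_m,b_m)$ be the pair at which $p\re(m+1)$ is aimed. Then $a_m\neq p$, hence $b_m\neq h_t(p)$. But $p\in A$ would imply $a_m=p$ for large $m$, and $h_t(p)\in B$ would imply $b_m=h_t(p)$ for large $m$. So $p\notin A$ and $h_t(p)\notin B$ in this case. This proves (1).

By induction on $m$, if $h_s(p)\re m=h_t(p)\re m$ then $p\re m$ has the same status in the constructions of $h_s$ and $h_t$. This gives (4). Finally, assume that $s\neq t$, $p\notin A$ and $h_s(p)=h_t(p)$. Pick an even $m\geq k$ such that $p\re m$ is free and $s\re m\neq t\re m$. Then $c(s\re m,p\re m)=c(t\re m,p\re m)$, which contradicts (G). So (3) holds.
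\end{proof}

Fix a Cantor set $P\subseteq K$ whose tree of initial segments has exactly one splitting node of each odd length and none of even length. Thus $P$ is nowhere dense, $\Delta(x,y)$ is odd for all distinct $x,y\in P$, and the number $m=\Delta(x,y)$ determines $x\re m$.

A \emph{curve} in $K^k$ is a continuous function $z=(z_1,\ldots,z_k):2^\omega\longrightarrow K^k$ such that each $z_j$ is injective and, whenever $s\neq t$, the numbers $\Delta(z_j(s),z_j(t))$ for $1\leq j\leq k$ are even and pairwise distinct.

\begin{lemma}\label{curve}
Let $O\subseteq K^k$ be open and non-empty. Then every dense $\Gd$ subset of $O$ contains the range of a curve.
\end{lemma}
\begin{proof}
Write the given set as $\bigcap_{i\in\omega}O_i$, where each $O_i$ is dense and open in $O$. We choose nodes $\nu_\sigma$ for $\sigma\in 2^{<\omega}$ such that $[\nu_\sigma]\subseteq O_{|\sigma|}$. Given $\nu_\sigma$, fix an even $m$ greater than its length. Pick two extensions of $\nu_\sigma$ whose $j$-th coordinates first differ at $m+2j$, for every $j$. Then extend them further, to nodes $\nu_{\sigma^\frown 0}$ and $\nu_{\sigma^\frown 1}$ whose cones lie in $O_{|\sigma|+1}$. Let $z(t)=\bigcup_{i\in\omega}\nu_{t\re i}$.
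\end{proof}

\section{The independence lemma}

In this section we fix a small subgroup $C_0$ of $K$, a small set $\HH$ of gates with pairwise distinct tags, and one of the following two objects.
\begin{itemize}
\item \emph{Case A.} A family of gates $h_t$ given by Lemma \ref{matching} for some $A$ and $B$, whose tag is not the tag of any member of $\HH$. In this case, let $\HH_t=\HH\cup\{h_t\}$ and let $z(t)$ be the empty tuple.
\item \emph{Case B.} A curve $z$. In this case, let $\HH_t=\HH$.
\end{itemize}

A \emph{$t$-computation} produces a finite list of elements of $K$, called its \emph{values}. Values in different positions of the list are regarded as different, even if they are equal as elements of $K$. The list begins with the \emph{initial} values, which are finitely many distinct elements of $P$ and some of the coordinates of $z(t)$. It continues through finitely many \emph{steps}, subject to the following rules.
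\begin{itemize}
\item A step consists of a pair $(g,p)$, where $g\in\HH_t$ and $p$ is in the domain of $g$. One of the tuples $p$, $g(p)$ is designated as the \emph{input}, and the other as the \emph{output}.
\item Each coordinate of the input is presented as the sum of an element of $C_0$ and a set of earlier values. These values are \emph{used} by the step.
\item The coordinates of the output are appended to the list.
\item No pair $(g,p)$ occurs in two steps.
\end{itemize}
The coordinates of $z(t)$ are \emph{sensitive} values. So are the output values of any step that uses a sensitive value, or whose pair is $(h_t,p)$ with $p\notin A$. No other value is sensitive.

The following lemma is what replaces Martin's Axiom. The idea is to compare the computations for two nearby parameters at the first digit where they differ. At that digit the gates act linearly, and generic matrices leave no room for cancellation.

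\begin{lemma}\label{independence}
For all $t\in 2^\omega$ outside a small set, the following holds. If $J$ is a set of values of a $t$-computation that contains a sensitive value, then the sum of $J$ does not belong to $C_0$.
\end{lemma}
\begin{proof}
Consider a counterexample. Going from the last step to the first, delete each step none of whose output values belongs to $J$ or is used by a surviving step. Then delete the initial values that are neither in $J$ nor used. The result is still a counterexample, and we call it \emph{trimmed}.

The \emph{scheme} of a trimmed counterexample records the number of initial values from $P$ and the coordinates of $z$ that are present. For each step, it records the gate (with a fixed symbol in place of $h_t$), the side that is the input, and the presentation of the input. Finally, it records the positions in $J$ and the sum of $J$. There are at most $|C_0|+|\HH|+\omega$ schemes. Once a scheme is fixed, all values are continuous functions of $(t,\bar q)$, where $\bar q$ lists the initial values from $P$. So it will be enough to show that the set $E$ of all $(t,\bar q)$ that yield a trimmed counterexample with a given scheme is discrete, hence countable.

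Assume that $(t,\bar q)\in E$ is the limit of a sequence of points $(t_l,\bar q_l)\in E\setminus\{(t,\bar q)\}$. Let $x_v$ and $x_v^l$ be the values in position $v$ for $(t,\bar q)$ and $(t_l,\bar q_l)$ respectively. For each $l$ there is $v$ such that $x_v\neq x_v^l$. Otherwise we would have $\bar q_l=\bar q$, so $t_l\neq t$, and the first sensitive value would contradict either the definition of a curve or Lemma \ref{matching}(3). Let $m_l$ be the least $m$ such that $x_v(m)\neq x_v^l(m)$ for some $v$. Then $m_l\to\infty$ by continuity. Set
$$
\delta_v^l=x_v(m_l)-x_v^l(m_l).
$$

Let $(g_i,p_i)$ be the pair in step $i$ for $(t,\bar q)$, and let $r_i$ be the tag of $g_i$. The two versions of $p_i$ agree below $m_l$, and so do the two versions of its image. Denote their differences at $m_l$ by $\alpha_i^l$ and $\beta_i^l$ respectively. By the definition of a gate,
\begin{equation}\label{linear}
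\beta_i^l=M_i^l\alpha_i^l+\eps_i^l,\quad\text{where }M_i^l=M(r_i\re m_l,p_i\re m_l).
\end{equation}
Here $\eps_i^l=0$ if $g_i\in\HH$. If $g_i=h_t$, then Lemma \ref{matching}(4) shows that $\eps_i^l$ is equal to $0$ or to $c(t\re m_l,p_i\re m_l)-c(t_l\re m_l,p_i\re m_l)$.

After passing to a subsequence, each $\delta_v^l$ and each $\eps_i^l$ is zero either for all $l$ or for no $l$. Form the ultraproduct of the fields $F_{m_l}$ by a non-principal ultrafilter, and drop the superscript $l$ to denote the resulting scalars, vectors and matrices over this field. Equation (\ref{linear}) remains valid, and some $\delta_v$ is non-zero. We make two observations.
\begin{enumerate}
\item[(i)] The entries of all the matrices $M_i$ and of all the non-zero vectors $\eps_i$ are algebraically independent over $\FFF_2$.
\item[(ii)] At most one initial value has $\delta_v\neq 0$. If there is one, then every $\eps_i$ is zero.
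\end{enumerate}
To see (i), recall that the pairs $(g_i,p_i)$ are distinct and that distinct gates in $\HH_t$ have distinct tags. So the pairs $(r_i\re m_l,p_i\re m_l)$ are distinct for large $l$, and so are the nodes $p_i\re m_l$ with $g_i=h_t$. Moreover, $\eps_i^l\neq 0$ forces $m_l$ to be even and $t\re m_l\neq t_l\re m_l$. Hence a non-zero polynomial in the entries mentioned in (i) becomes, for large $l$, a non-zero polynomial of degree at most $m_l$ in the entries mentioned in (G).

To see (ii), notice that $\delta_v^l\neq 0$ implies $\Delta(x_v,x_v^l)=m_l$. If $m_l$ is odd, such an initial value comes from $P$. It is unique for large $l$, since $m_l$ determines $x_v\re m_l$, and all $\eps_i^l$ vanish because $m_l$ is odd. If $m_l$ is even, such an initial value is a coordinate of $z(t)$. It is unique by the definition of a curve, and all $\eps_i^l$ vanish because we are in Case B.

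If some initial value has $\delta_v\neq 0$, then the equations (\ref{linear}) are homogeneous by (ii), so we can divide all differences by $\delta_v$. Thus we may assume that $\delta_v\in\FFF_2$ for every initial value. Call a value \emph{active} if $\delta_v\neq 0$. Let $\LLL_i$ be the field generated by the entries of $M_j$ and $\eps_j$ for $j<i$. We prove the following statements by induction on $i$.
\begin{enumerate}
\item[(a)] The elements $\delta_v$ of the active values listed before step $i$ belong to $\LLL_i$ and are linearly independent over $\FFF_2$.
\item[(b)] If step $i$ uses an active value or $\eps_i\neq 0$, then all its output values are active. Otherwise, none of them is.
\end{enumerate}
For the first step, (a) follows from (ii). Assume (a) for $i$, and let $\gamma$ be the difference vector of the input of step $i$. Each entry of $\gamma$ is a sum of earlier elements $\delta_v$. So $\gamma$ has entries in $\LLL_i$, and $\gamma\neq 0$ if and only if the step uses an active value. The difference vector $\gamma'$ of the output is $M_i\gamma+\eps_i$ or $M_i^{-1}(\gamma-\eps_i)$, and its entries lie in $\LLL_{i+1}$. If $\gamma=\eps_i=0$ then $\gamma'=0$. Otherwise, we claim that $a\cdot\gamma'\notin\LLL_i$ for every non-zero vector $a$ over $\FFF_2$.

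If $\eps_i\neq 0$, then $a\cdot\gamma'$ is a non-constant affine function of the entries of $\eps_i$ with coefficients in $\LLL_i(M_i)$, so the claim follows from (i). If $\eps_i=0$, then $a\cdot\gamma'$ is a non-zero linear form over $\LLL_i$ in the entries of $M_i$ or of $M_i^{-1}$. The entries of $M_i$ are algebraically independent over $\LLL_i$ by (i). So are those of $M_i^{-1}$, since they generate the same extension. This proves the claim, which gives (b) for $i$ and (a) for $i+1$. In particular, (a) also holds for the complete list of values.

Now consider the last step with an active output value or, if there is no such step, the active initial value. By (b), none of the values it contributes is used later, and all of them are active. Since the counterexample is trimmed, one of them belongs to $J$. Therefore $\sum_{v\in J}\delta_v\neq 0$ by (a). This is a contradiction, because the sum of $J$ is the same at all points of $E$.
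\end{proof}

\section{The general method}

From now on we fix $n\geq 1$, and \emph{all gates are assumed to have arity greater than $n$}. We also fix a subset $Z$ of $P$ and a countable dense subgroup $D$ of $K$.

Let $\HH$ be a set of gates. Consider pairs $(S,T)$, where $S$ is a subset and $T$ is a subgroup of $K$. Such a pair is \emph{$\HH$-closed} if $g[S^k]=T^k$ whenever $g\in\HH$ has arity $k$. The \emph{$\HH$-closure} of a pair is the least $\HH$-closed pair that contains it coordinatewise.

An \emph{$\HH$-chain} from $(S,T)$ is a finite sequence $\langle(g_i,p_i):i<\ell\rangle$, where $g_i\in\HH$ has arity $k_i$, such that $p_i\in S_i^{k_i}$ or $g_i(p_i)\in T_i^{k_i}$ for each $i$. Here $S_i=S\cup\bigcup_{j<i}\co(p_j)$, and $T_i$ is the group generated by $T\cup\bigcup_{j<i}\co(g_j(p_j))$. We take $p_i$ as the input of step $i$ if $p_i\in S_i^{k_i}$, and $g_i(p_i)$ otherwise. The chain \emph{reaches} the pair $(S_\ell,T_\ell)$. Since chains can be concatenated, the $\HH$-closure of $(S,T)$ is the directed union of the pairs reached by chains.

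\begin{lemma}\label{extension}
Let $\HH$ be a small set of gates with pairwise distinct tags, let $S$ and $Y$ be small subsets of $K$, and let $(X,G)$ be the $\HH$-closure of $(Z\cup S,D)$.
\begin{enumerate}
\item[(A)] Assume that $k>n$, that $A\subseteq X^k$ and $B\subseteq G^k$ are countable and dense in $K^k$, and that $r$ is not the tag of any member of $\HH$. Then there is a gate $h$ with tag $r$ such that $h[A]=B$ and the $(\HH\cup\{h\})$-closure $(X',G')$ of $(X,G)$ satisfies $(X'\setminus X)\cap(Y\cup P)=\varnothing$.
\item[(B)] Assume that $k\leq n$ and that $z$ is a curve in $K^k$. Then there is $t$ such that the $\HH$-closure $(X',G')$ of $(X\cup\co(z(t)),G)$ satisfies $(X'\setminus X)\cap(Y\cup P)=\varnothing$ and has the following property. If $w\in(X')^k$ is not a rearrangement of $z(t)$, and $(X'',G'')$ is the $\HH$-closure of $(X\cup\co(w),G)$, then $\co(z(t))\nsubseteq X''$.
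\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_0$ be the group generated by $S\cup D\cup Y$, and let $C$ be the group generated by $X\cup G\cup Y\cup P$. Apply Lemma \ref{independence}, in Case A or Case B respectively, and fix a parameter $t$ that satisfies its conclusion. In part (A), set $h=h_t$.

Call a pair $(g,p)$ \emph{internal} if $\co(p)\subseteq X$ and $\co(g(p))\subseteq G$. Call an $\HH_t$-chain from $(X\cup\co(z(t)),G)$ \emph{reduced} if it has no repeated pairs and no internal pairs. Deleting such pairs from a chain leaves a reduced chain that reaches the same pair of sets. The \emph{new values} of a reduced chain are the coordinates of $z(t)$ and of its outputs. We claim that they are linearly independent modulo $C$.

Each coordinate of an input is either an element of $X$ or an earlier new value (when the input is $p$), or the sum of an element of $G$ and some earlier new values (when the input is $g(p)$). Suppose that the input of some step $(g,p)$ involves no new values. Then $\co(p)\subseteq X$ or $\co(g(p))\subseteq G$, but not both. Since $(X,G)$ is $\HH$-closed, it follows that $g=h_t$. Furthermore $p\notin A$, because $A\subseteq X^k$ and $h_t[A]=B\subseteq G^k$.

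Now assume that the sum of a non-empty set of new values is a sum of elements of $X\cup G\cup Y\cup P$. Only finitely many elements of $X$ and $G$ occur in this equation and in the inputs. Fix an $\HH$-chain from $(Z\cup S,D)$ without repetitions that reaches all of them. Its pairs are internal, so they do not occur in our reduced chain. Therefore, by performing this chain first and the reduced chain next, we obtain a $t$-computation. Its initial values are the coordinates of $z(t)$ and the finitely many elements of $P$ that occur in the two chains or in the equation. By the previous paragraph and induction, all new values are sensitive. The equation now says that a set of values containing a new value has its sum in $C_0$. This contradicts the choice of $t$, and the claim is proved.

Every element of $X'\setminus X$ is a new value of some reduced chain, so it lies outside $C\supseteq Y\cup P$. This proves (A) and the first assertion of (B).

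To finish the proof of (B), let $w=(w_1,\ldots,w_k)\in(X')^k$, and assume that $\co(z(t))\subseteq X''$. Fix a chain from $(X\cup\co(z(t)),G)$ that reaches the coordinates of $w$, and a second chain from $(X\cup\co(w),G)$ that reaches the coordinates of $z(t)$. Concatenate them, and delete the repeated and internal pairs. By the claim, any assignment of vectors in $\FFF_2^k$ to the new values of the resulting reduced chain extends to a linear map $\lambda:K\longrightarrow\FFF_2^k$ that vanishes on $C$.

Send the coordinates of $z(t)$ to a basis of $\FFF_2^k$. Then proceed through the steps. At each step, $\lambda$ is already determined on the coordinates of the input. Choose its values on the coordinates of the output so that they span the same subspace. This subspace has dimension at most $k$, while the output has more than $k$ coordinates. Hence we can also arrange that any one prescribed output coordinate is sent to $0$.

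For every $\lambda$ obtained in this way and every pair $(g,p)$ of the second chain, the sets $\lambda[\co(p)]$ and $\lambda[\co(g(p))]$ span the same subspace. Indeed, each such pair is internal or occurs in the reduced chain. By induction along the second chain, everything that it reaches is sent into the span of $\lambda(w_1),\ldots,\lambda(w_k)$. This includes the coordinates of $z(t)$, so these $k$ vectors form a basis. Therefore the $w_j$ are distinct and do not belong to $X$. No $w_j$ is a coordinate of an output either, since we could then have arranged $\lambda(w_j)=0$. Thus each $w_j$ is a coordinate of $z(t)$, and $w$ is a rearrangement of $z(t)$.
\end{proof}

\begin{theorem}\label{general}
There exist a dense subset $X$ and a dense subgroup $G$ of $K$ such that the following conditions hold.
\begin{enumerate}
\item $X\cap P=Z$.
\item If $k>n$, and $A\subseteq X^k$ and $B\subseteq G^k$ are countable and dense, then there is a gate $h$ such that $h[X^k]=G^k$ and $h[A]=B$.
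\item Let $k\leq n$, let $z$ be a curve in $K^k$, and let $w:2^\omega\longrightarrow K^k$ be a continuous function such that $w(t)$ is never a rearrangement of $z(t)$. Then there is $t$ such that exactly one of $z(t)$ and $w(t)$ belongs to $X^k$.
\end{enumerate}
\end{theorem}
\begin{proof}
A \emph{task} is either a pair $(A,B)$ of countable dense subsets of $K^k$ for some $k>n$, or a pair $(z,w)$ as in (3). List the tasks in type $\cccc$ so that each appears cofinally often, and fix distinct $r_\alpha\in 2^\omega$ for $\alpha<\cccc$. We will define increasing sequences of sets of gates $\HH_\alpha$ and of subsets $S_\alpha$, $Y_\alpha$ of $K$. Writing $(X_\alpha,G_\alpha)$ for the $\HH_\alpha$-closure of $(Z\cup S_\alpha,D)$, we will maintain the following requirements.
\begin{enumerate}
\item[(I)] $\HH_\alpha$, $S_\alpha$ and $Y_\alpha$ have size at most $|\alpha|+\omega$.
\item[(II)] The members of $\HH_\alpha$ have distinct tags, taken from $\{r_\beta:\beta<\alpha\}$.
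\item[(III)] $X_\alpha\cap Y_\alpha=\varnothing$ and $X_\alpha\cap P=Z$.
\end{enumerate}
Let $\HH_0=Y_0=\varnothing$, and let $S_0$ be a countable dense subset of $K\setminus P$. At a limit stage, take unions. Requirement (III) is preserved because chains are finite. At stage $\alpha+1$, we apply Lemma \ref{extension} to $\HH_\alpha$, $S_\alpha$ and $Y_\alpha$. Any set that is not mentioned stays unchanged.

Suppose that task $\alpha$ is $(A,B)$. If $A\subseteq X_\alpha^k$ and $B\subseteq G_\alpha^k$, add to $\HH_\alpha$ the gate with tag $r_\alpha$ given by part (A). Otherwise, do nothing.

Suppose that task $\alpha$ is $(z,w)$, and let $t$ and $X'$ be given by part (B). If some coordinate of $w(t)$ lies outside $X'$, add that coordinate to $Y_\alpha$, and add $\co(z(t))$ to $S_\alpha$. Then $X_{\alpha+1}=X'$. Otherwise, add $\co(w(t))$ to $S_\alpha$. Then $X_{\alpha+1}\subseteq X'$, and by part (B) some coordinate of $z(t)$ lies outside $X_{\alpha+1}$. Add that coordinate to $Y_\alpha$. In both cases (III) holds. Furthermore, one of $z(t)$, $w(t)$ belongs to $X_{\alpha+1}^k$, while the other has a coordinate in $Y_{\alpha+1}$.

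Let $X=\bigcup_{\alpha<\cccc}X_\alpha$ and $G=\bigcup_{\alpha<\cccc}G_\alpha$. Conditions (1) and (3) follow from (III). The pair $(X,G)$ is $\HH_\alpha$-closed for every $\alpha$. Since $\cccc$ has uncountable cofinality, any $A$ and $B$ as in (2) are contained in $X_\alpha^k$ and $G_\alpha^k$ for all large $\alpha$. So condition (2) holds as well.
\end{proof}

\section{The universal example}

\begin{theorem}\label{main}
Let $n\geq 1$, and let $Z$ be a zero-dimensional space. Then there exist a dense subspace $X$ and a dense subgroup $G$ of $2^\omega$ with the following properties.
\begin{enumerate}
\item $X$ has a closed subspace homeomorphic to $Z$.
\item If $1\leq k\leq n$, then every homeomorphism between open subspaces of $X^k$ sends each point to a rearrangement of itself. In particular, $X$ is rigid.
\item If $n<k<\omega$, then $X^k$ is countable dense homogeneous and $X^k\approx G^k$.
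\item $2^\omega\setminus X$ is dense in $2^\omega$ and rigid.
\end{enumerate}
\end{theorem}
\begin{proof}
Identify $2^\omega$ with $K$, embed $Z$ in $P$, and let $X$ and $G$ be given by Theorem \ref{general}. Property (1) holds because $P$ is closed. Let $k>n$, and let $A$ and $A'$ be countable dense subsets of $X^k$. Fix a countable dense $B\subseteq G^k$. There are gates $h$ and $h'$ that map $X^k$ onto $G^k$ and satisfy $h[A]=B=h'[A']$. So $X^k\approx G^k$, and $(h')^{-1}\circ h$ restricts to a homeomorphism of $X^k$ that maps $A$ onto $A'$. This proves (3).

Now let $k\leq n$. We first establish the following statement.
\begin{enumerate}
\item[$(*)$] Let $W$ be a dense $\Gd$ subset of an open set $O\subseteq K^k$, and let $g:W\longrightarrow K^k$ be a continuous function such that $g^{-1}[X^k]=W\cap X^k$. Then $g(p)$ is a rearrangement of $p$ for every $p\in W$.
\end{enumerate}
The set of points where the conclusion fails is open in $W$. If it is non-empty, then it contains the range of a curve $z$ by Lemma \ref{curve}. But then $z$ and $w=g\circ z$ violate condition (3) of Theorem \ref{general}. This proves $(*)$.

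If $X$ contained a cone, then a translation of this cone onto itself by a non-zero element would contradict $(*)$. So $K\setminus X$ is dense. Let $V$ be either $X^k$, or $K\setminus X$ with $k=1$. Let $f:O\cap V\longrightarrow O'\cap V$ be a homeomorphism, where $O$ and $O'$ are open in $K^k$. By Lemma \ref{lav}, $f$ extends to a homeomorphism $g$ between $\Gd$ sets. Restrict $g$ to the set $W$ of all points of its domain that belong to $O$ and are sent into $O'$. Then $W$ is a dense $\Gd$ subset of $O$. Since $g$ is injective and $f$ is onto, a point $p\in W$ belongs to $V$ if and only if $g(p)$ does. Therefore $(*)$ applies to $g$, and it yields both (2) and (4).
\end{proof}

The case $n=1$ gives the answer to \cite[Question 1.11]{medini}.

\begin{corollary}
There exists an infinite rigid subspace of $2^\omega$ whose square is homeomorphic to a countable dense homogeneous topological group.
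\end{corollary}

For $k\leq n$, the orbits of the homeomorphism group of $X^k$ are finite, so $X^k$ is neither homogeneous nor countable dense homogeneous. Thus the first homogeneous power of a rigid zero-dimensional space can have any finite exponent greater than $1$.

A square root of a space is homeomorphic to one of its closed subspaces, so a space has at most $\cccc$ square roots up to homeomorphism. This bound can be attained by rigid roots of a group.

\begin{corollary}\label{roots}
There exist a subgroup $G$ of $2^\omega$ and a family of $\cccc$ pairwise non-homeomorphic rigid spaces $R$ such that $R^k\approx G^k$ whenever $2\leq k<\omega$.
\end{corollary}
\begin{proof}
Let $X$ and $G$ be as in the proof of Theorem \ref{main}, with $n=1$ and $Z=2^\omega$. Then $|X|=\cccc$. By property (2), the spaces $X\setminus\{x\}$ for $x\in X$ are rigid and pairwise non-homeomorphic.

Fix $k\geq 2$. Any two cones of $K^k$ of the same length meet $G^k$ in homeomorphic sets, because $G$ is a dense subgroup. Since some gate maps $X^k$ onto $G^k$, the same is true of $X^k$. Partition $(K\setminus\{0\})^k$ into cones. By translation, for every $x\in K$ the set $(K\setminus\{x\})^k$ has a partition with the same number of cones of each length. Hence the homeomorphism type of $(X\setminus\{x\})^k$ does not depend on $x\in K$. Taking $x\notin X$ shows that it is the type of $X^k\approx G^k$.
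\end{proof}

\section{The Bernstein example}

If no closed subspace is prescribed, rigidity can be strengthened considerably. A subset of $2^\omega$ is a \emph{Bernstein set} if neither it nor its complement contains a Cantor set. A \emph{Borel automorphism} of a space $X$ is a bijection $f:X\longrightarrow X$ such that $f$ and $f^{-1}$ are both Borel measurable.

\begin{theorem}\label{bernstein}
For every $n\geq 1$ there exist a Bernstein set $X$ and a dense subgroup $G$ of $2^\omega$ that have properties (2), (3) and (4) of Theorem \ref{main}, and such that every Borel automorphism of $X$ moves only countably many points.
\end{theorem}
\begin{proof}
Repeat the construction with $P=Z=\varnothing$, omitting the word ``even'' from the definition of a curve. That word was needed only for observation (ii) in the proof of Lemma \ref{independence}. This observation is now immediate. In Case A there are no initial values. In Case B every $\eps_i$ is zero, and the numbers $\Delta(z_j(t),z_j(t_l))$ are distinct. So Theorem \ref{general} holds for the larger class of curves, and properties (2), (3) and (4) follow as before.

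Every embedding of $2^\omega$ in $K$ is now a curve. Hence, whenever $L\subseteq K$ is a Cantor set and $g:L\longrightarrow K$ is continuous and has no fixed points, there is $x\in L$ such that exactly one of $x$ and $g(x)$ belongs to $X$. Applying this to functions from $L$ to itself shows that $X$ is a Bernstein set.

Let $f$ be a Borel automorphism of $X$. Extend $f$ and $f^{-1}$ to Borel functions $g,g':K\longrightarrow K$ (see \cite[Theorem 12.2]{kechris}), and let
$$
W=\{x\in K:g'(g(x))=x\text{ and }g(x)\neq x\}.
$$
This Borel set contains all points moved by $f$, and a point $x\in W$ belongs to $X$ if and only if $g(x)$ does. If $W$ were uncountable, it would contain a Cantor set on which $g$ is continuous, contradicting the previous paragraph.
\end{proof}

The set of exponents $k$ for which $X^k$ is homeomorphic to a topological group is always closed under addition. Theorem \ref{main} realizes the sets $\{k:k>n\}$, and we do not know whether there is any further restriction.

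\begin{question}
Let $\Sigma$ be a set of positive integers that is closed under addition. Is there a zero-dimensional space $X$ such that, for finite $k\geq 1$, the space $X^k$ is homeomorphic to a topological group exactly when $k\in\Sigma$?
\end{question}

\end{document}
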